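\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hZ}{\frac{1}{2}\Z}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Irreducible modules for the vertex operator algebra $V_L^+$:\\
a short proof of the classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Abe and Dong's classification of the irreducible
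admissible $V_L^+$-modules, where $L$ is any positive definite even lattice.
Each such module is extended to an untwisted or twisted $V_L$-module by an
elementary argument with formal power series.
\end{abstract}

\section{Introduction}

Let $L$ be a positive definite even lattice, $V_L$ its vertex operator algebra
(see \cite{B}, \cite{FLM}), and $V_L^+$ the subalgebra fixed by the standard
lift $\theta$ of the isometry $-1$. Abe and Dong \cite{AD} listed the
irreducible admissible $V_L^+$-modules: they are the constituents of the
irreducible untwisted and $\theta$-twisted $V_L$-modules. This paper gives a
short proof of their theorem. The only classification that we quote is Dong's,
for the modules of $V_L$ itself.

Two kinds of proof are in the literature. The proof in \cite{AD} is a case
analysis based on explicit relations in Zhu's algebra $A(V_L^+)$. It builds on
the work of Dong and Nagatomo on lattices of rank one \cite{DN2} and on the
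Heisenberg orbifold $M(1)^+$ (see \cite{DN1}, \cite{DN3}). Tanabe \cite{T2}
extended the theorem to weak modules and indefinite lattices, using relations
found by computer. The second kind of proof comes from general orbifold theory
and starts from the $C_2$-cofiniteness of $V_L^+$ (see \cite{ABD}, \cite{Mi},
\cite{R}). One can then combine the regularity theorem of \cite{CM} with the
modular invariance argument of \cite{DRX}, or apply McRae's theorem \cite{Mc},
which rests on the theory of logarithmic tensor categories. The present proof
needs no generators or relations for $V_L^+$, no cofiniteness, no tensor
categories and no modular invariance.

The main idea is as follows. A matrix coefficient of the top level of a
$V_L^+$-module is a linear functional on $V_L^+$. Extended by zero, it defines
correlation functions for all vectors of $V_L$, as formal series around the
point $1$. Once denominators are cleared, these are polynomial in the position
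of each even vector. To treat an odd vector $a$, we place it at the point $st$
and insert two copies of a Heisenberg vector $h$ at $s$ and at $t$. When $s$
varies, $a$ moves together with the first copy of $h$. This pair is even, so the
dependence on $s$ is polynomial, and by symmetry so is the dependence on $t$.
At $s=t$ the two copies of $h$ contract to the vacuum, and $a$ is left at $t^2$.
So we obtain a Laurent polynomial in the square root of the position of $a$.
The expansions of these functions at the origin define the required
$V_L$-module.

Several ingredients come from earlier work. The recovery of a representation
from one functional through its correlation functions goes back to Zhu \cite{Z}
(see also \cite{GG}). Montague \cite{Mo} used this point of view, in the setting
of meromorphic conformal field theory, to extend representations to a larger
theory, and he applied it to reflection-twisted lattice theories. The closest
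technique is that of Riesen \cite[Sections 3 and 4]{R}. To bound
$C_2$-quotients of orbifolds, he inserts auxiliary pairs of fields, translates
invariant clusters of fields, and contracts the pairs to the vacuum.
Proposition \ref{key} is a multiplicative counterpart of that argument, with
dilations in place of translations. As far as we know, this proposition and its
use to construct twisted modules are new. The remaining tools are credited
where they appear.

Section 2 contains two lemmas on modules, and Section 3 describes the known
$V_L^+$-modules. The argument sketched above is carried out in Section 4. In
Section 5 we pass from correlation functions to a module, and in Section 6 we
deduce the classification.

All vector spaces are over $\C$.

\section{Vertex operator algebras and two-valued modules}

In this section we treat untwisted and twisted modules together. Our
terminology for weak and admissible modules is that of \cite{DLM2}.

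Let $V$ be a vertex operator algebra and $\theta$ an automorphism with
$\theta^2=1$. Vectors in the eigenspaces $V^+$ and $V^-$ are called \emph{even}
and \emph{odd}. A vector is \emph{homogeneous} if it is an eigenvector for both
$L(0)$ and $\theta$. An integer $N\geq0$ is a \emph{locality bound} for $a$ and
$b$ if $a_nb=0$ for all $n\geq N$. By skew symmetry this condition is symmetric
in $a$ and $b$.

\begin{definition}\label{def}
A \emph{two-valued $V$-module} is a vector space $W$ with a linear map
$a\mapsto Y_W(a,z)=\sum_{r\in\hZ}a_rz^{-r-1}$, $a_r\in\End W$, such that for
homogeneous $a,b\in V$, any locality bound $N$ for them, and $w\in W$:

(1) $a_rw=0$ for large $r$.

(2) $Y_W(\1,z)$ is the identity, and $a_r=0$ if $a$ is even and $r\notin\Z$.

(3) (Locality) $(z_1-z_2)^N[Y_W(a,z_1),Y_W(b,z_2)]=0$.

(4) (Product formula) The series
$G(z_1,z_2)=(z_1-z_2)^NY_W(a,z_1)Y_W(b,z_2)w$ satisfies
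\[
G(z_2+z_0,z_2)=\sum_{k\geq0}z_0^k\,Y_W(a_{N-1-k}b,z_2)w .
\]
\end{definition}

Powers of $z_2+z_0$ are expanded in nonnegative integral powers of $z_0$. The
substitution is defined because, by (1) and (3), the exponents of both variables
in $G$ are bounded below. This notion is a variant of Tanabe's $(V,T)$-modules
\cite{T1} with $T=2$.

A weak $V$-module is the same thing as a two-valued module in which odd vectors
have only modes with $r\in\Z$. A weak $\theta$-twisted module is one in which
they have only modes with $r\in\frac12+\Z$. This is well known (see for example
\cite{Ba}), and we recall the reason. If the modes of $a$ are indexed by
$\rho+\Z$, the Jacobi identity reads
\begin{multline*}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y_W(a,z_1)Y_W(b,z_2)w
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y_W(b,z_2)Y_W(a,z_1)w\\
=D_\rho\,Y_W(Y(a,z_0)b,z_2)w,
\end{multline*}
where
$D_\rho=z_2^{-1}\big(\frac{z_1-z_0}{z_2}\big)^{-\rho}
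\delta\big(\frac{z_1-z_0}{z_2}\big)$.
Applying $\Res_{z_0}z_0^N$ gives (3). When (3) holds, $z_0^N$ times the left side
is $D_0\,G(z_1,z_2)=D_\rho\,G(z_2+z_0,z_2)$, so the identity is equivalent
to (4).

For homogeneous $a$, the \emph{degree} of $a_r$ is $\wt a-r-1$. A module
$W=\bigoplus_dW(d)$ is \emph{graded} if each $a_r$ shifts the grading by its
degree. A weak module is \emph{admissible} if it is graded by $\Z_{\geq0}$, or
by $\hZ_{\geq0}$ in the twisted case. A nonzero admissible module is
\emph{irreducible} if it has no proper nonzero graded submodule. It then has
countable dimension, so by Schur's lemma $L(0)$ differs from the grading operator
by a scalar. Hence it is also irreducible as a weak module.

For weak modules the next lemma is due to Dong and Mason \cite{DM} and to Li
(see \cite[Section 4.5]{LL}).

\begin{lemma}\label{span}
Let $W$ be a two-valued module, $w\in W$, and $a,b\in V$ homogeneous. Then
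$a_pb_qw$ is a linear combination of the vectors $(a_jb)_{p+q-j}w$, $j\in\Z$.
In particular, the submodule generated by $w$ is spanned by the vectors $v_rw$
with $v\in V$ and $r\in\hZ$.
\end{lemma}

\begin{proof}
Let $\eta\in W^*$ vanish on all $(a_jb)_{p+q-j}w$, and let $A$ be the part of total
degree $-p-q-2$ of $\eta(Y_W(a,z_1)Y_W(b,z_2)w)$. Then $(z_1-z_2)^NA$ is a
homogeneous part of $\eta(G)$, so it is a finite sum. By the product formula it
vanishes at $z_1=z_2+z_0$. The binomial series $(1+x)^r$ for distinct $r$ are
linearly independent, so $(z_1-z_2)^NA=0$. Since the exponents of $z_2$ in $A$ are
bounded below, $A=0$. Thus $\eta(a_pb_qw)=0$.
\end{proof}

Taking $(V^+,1)$ in place of $(V,\theta)$, we see that the lemma covers weak
$V^+$-modules. From now on we assume that there is a vector $h$ with
\begin{equation}\label{H}
h\in V^-,\qquad \wt h=1,\qquad h_1h=\1,\qquad h_nh=0\quad(n\geq2).
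\end{equation}
In any two-valued module, the product formula at $z_0=0$ then gives
\begin{equation}\label{contract}
\big((z_1-z_2)^2Y_W(h,z_1)Y_W(h,z_2)w\big)\big|_{z_1=z_2}=w .
\end{equation}
The following lemma is an elementary analogue of decomposition theorems proved
with tensor categories in \cite{CM} and \cite{Mc}.

\begin{lemma}\label{split}
Every two-valued module $W$ is the direct sum of a weak $V$-module $W^0$ and a
weak $\theta$-twisted $V$-module $W^1$. If $W$ is graded, so are $W^0$ and $W^1$.
\end{lemma}

\begin{proof}
For $\epsilon=0,1$ let $W^\epsilon$ be the common kernel of the operators $a_p$
with $a$ odd and $p\notin\frac{\epsilon}{2}+\Z$. It is a graded subspace if $W$ is
graded. By Lemma \ref{span} it is stable under the modes of even vectors. If $a$
and $b$ are odd, then each $a_jb$ is even, and the same lemma gives $a_pb_q=0$ for
$p+q\notin\Z$. Hence $b_qW\subset W^\epsilon$ for $b$ odd and
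$q\in\frac{\epsilon}{2}+\Z$, and $W^\epsilon$ is a submodule. By \eqref{contract}
each $w\in W$ is a linear combination of vectors $h_ph_qw$. This shows that
$W=W^0+W^1$ and that $W^0\cap W^1=0$.
\end{proof}

\section{The vertex operator algebra $V_L^+$}

In this section we list the known $V_L^+$-modules, referring to \cite{FLM} for the
constructions. We assume that $L\neq0$, since otherwise $V_L^+=\C$ and there is
nothing to prove.

We have $V_L=M(1)\otimes\C[L]$, where $M(1)$ is the Heisenberg vertex operator
algebra of $\mathfrak h=\C\otimes_\Z L$. If $\beta\in\mathfrak h$ and
$(\beta,\beta)=1$, then $h=\beta(-1)\1$ satisfies \eqref{H}.

Each $\lambda$ in the dual lattice $L^\circ$ gives a $V_L$-module
$V_{\lambda+L}=M(1)\otimes\C[\lambda+L]$. Let $\hat L$ be the central extension of
$L$ by a group $\langle\kappa\rangle$ of order two with commutator map
$\kappa^{(\alpha,\beta)}$, and put $K=\{x^{-1}\theta(x)\mid x\in\hat L\}$. For a
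central character $\chi$ of $\hat L/K$ with $\chi(\kappa)=-1$, let $T_\chi$ be the
corresponding irreducible $\hat L/K$-module. It gives a $\theta$-twisted
$V_L$-module $V_L^{T_\chi}=M(1)(\theta)\otimes T_\chi$, where $M(1)(\theta)$ is the
twisted Fock space. We use the following theorem of Dong.

\begin{theorem}[\cite{D1}, \cite{D2}; see also {\cite[Theorem 3.16]{DLM1}}]
\label{dong}
The modules $V_{\lambda+L}$, $\lambda+L\in L^\circ/L$, are pairwise inequivalent,
and up to isomorphism they are the irreducible admissible $V_L$-modules. Up to
isomorphism, the modules $V_L^{T_\chi}$ are the irreducible admissible
$\theta$-twisted $V_L$-modules.
\end{theorem}

The constructions also provide linear maps
$\theta:V_{\lambda+L}\to V_{-\lambda+L}$ and
$\theta:V_L^{T_\chi}\to V_L^{T_\chi}$ with $\theta^2=1$ and
$\theta Y(a,z)=Y(\theta a,z)\theta$. The eigenspaces are denoted by
$V_{\lambda+L}^\pm$ (when $2\lambda\in L$) and $V_L^{T_\chi,\pm}$. The next
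proposition is known (see \cite{DM}, \cite{DLi}); we include its short proof.

\begin{proposition}\label{known}
The $V_L^+$-modules $V_{\lambda+L}$ $(2\lambda\notin L)$,
$V_{\lambda+L}^\pm$ $(2\lambda\in L)$ and $V_L^{T_\chi,\pm}$ are irreducible.
\end{proposition}

\begin{proof}
In the three cases let $U$ be $V_{\lambda+L}\oplus V_{-\lambda+L}$,
$V_{\lambda+L}$ and $V_L^{T_\chi}$ respectively. Any nonzero $w\in U^\pm$ generates
$U$ over $V_L$. In the first case this holds because the two summands are
inequivalent irreducible modules and $w$ lies in neither. By Lemma \ref{span}, $U$
is spanned by the vectors $v_rw$. Hence $U^\pm$ is spanned by those with $v$ even,
and is irreducible over $V_L^+$. In the first case, projection identifies $U^+$
with $V_{\lambda+L}$.
\end{proof}

\section{Correlation functions}

We return to an arbitrary $V$ satisfying \eqref{H}. In this section a \emph{power
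series} in variables $z,s,t,\ldots$ means a formal power series in
$z-1,s-1,t-1,\ldots$. We identify $z^r$ with the binomial series $(1+(z-1))^r$, so
that Laurent polynomials in the square roots of the variables form a subring of
the power series. A power series is \emph{polynomial in $z$} if the exponents of
$z-1$ in it are bounded above, uniformly in the other variables.

For homogeneous $a$ put
\[
X(a,z)=z^{\wt a}\,Y(a,z-1).
\]
We call $f\in V^*$ a \emph{Zhu functional} if $f(V^-)=0$ and
\begin{equation}\label{Z}
f(X(u,z)v)\in\C[(z-1)^{-1}]
\qquad\text{for homogeneous }u\in V^+\text{ and }v\in V.
\end{equation}
The name refers to the following observation from \cite{Z}.

\begin{lemma}\label{top}
Let $M$ be an admissible $V^+$-module, let $m\in M(0)$, and let $\xi\in M^*$ vanish
on $M(d)$ for $d>0$. Then $f(u+a)=\xi(Y_M(u,1)m)$, for $u\in V^+$ and $a\in V^-$,
defines a Zhu functional.
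\end{lemma}

\begin{proof}
We may assume that $v$ in \eqref{Z} is even. Let $N$ be a locality bound for $u$
and $v$, and consider the homogeneous series
\[
R(z_1,z_2)=z_1^{\wt u}(z_1-z_2)^N\xi(Y_M(u,z_1)Y_M(v,z_2)m).
\]
The coefficient of $z_1^d$ in $z_1^{\wt u}Y_M(u,z_1)$ is an operator of degree $d$.
Its image is killed by $\xi$ if $d>0$, and it kills $m$ if $d<0$. By locality, the
exponents of $z_1$ in $R$ therefore lie between $0$ and $N$. So $R(z,1)$ is a
polynomial of degree at most $N$. By the product formula it equals
$(z-1)^Nf(X(u,z)v)$.
\end{proof}

Fix a Zhu functional $f$. Let $a^1,\ldots,a^n$ be homogeneous, let $N_{ij}$ be any
locality bound for $a^i$ and $a^j$, and put
$\Delta=\prod_{i<j}(z_i-z_j)^{N_{ij}}$. By locality, the series
$\Delta\,X(a^1,z_1)\cdots X(a^n,z_n)\1$ does not depend on the order of the
operators. Since each operator can be moved next to $\1$, it is a $V$-valued power
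series. Set
\[
P=\Delta\,f\big(X(a^1,z_1)\cdots X(a^n,z_n)\1\big).
\]
The following proposition is the main step of the paper.

\begin{proposition}\label{key}
If $a^i$ is even, then $P$ is polynomial in $z_i$. If $a^i$ is odd, then $z_iP$ is
polynomial in $z_i^{1/2}$. In particular,
$z_1\cdots z_nP\in\C[z_1^{1/2},\ldots,z_n^{1/2}]$.
\end{proposition}

\begin{proof}
We may take $i=1$. Write $a=a^1$ and $P=P(z_1)$, suppressing the variables
$z_2,\ldots,z_n$. If $a$ is even, then by \eqref{Z} the exponents of $z_1-1$ in $P$
are at most $\deg\Delta$.

Let $a$ be odd. Choose $N$ which is a locality bound for $h$ and each $a^j$, put
$g(s)=\prod_{j=2}^n(s-z_j)^N$, and define
\begin{align*}
w(z_1,s,t)&=(z_1-t)^N(s-t)^2g(s)g(t)\,\Delta\,
X(h,t)X(a^2,z_2)\cdots X(a^n,z_n)\1,\\
Q(z_1,s,t)&=(z_1-s)^Nf\big(X(a,z_1)X(h,s)\,w(z_1,s,t)\big).
\end{align*}
The factor $g(t)\Delta$ clears the poles among $t,z_2,\ldots,z_n$. So $w$ is a
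polynomial in $z_1$ and $s$, of total degree at most $d$ say, whose coefficients
are $V$-valued power series in $t,z_2,\ldots,z_n$. The series $Q$ is the analogue
of $P$ for the vectors $a,h,h,a^2,\ldots,a^n$. It is therefore a power series, and
it is symmetric in $s$ and $t$. The same is true of
\[
S(s,t)=(st)^{-N}Q(st,s,t).
\]

We claim that $S$ is polynomial in $s$. Apply the product formula for $V$ to $a$
and $h$, with $s-1$ and $s(y-1)$ in the roles of $z_2$ and $z_0$ in Definition
\ref{def}\,(4). This amounts to substituting $ys$ for $z_1$ in $Q$. Since
$a_{N-1-k}h$ has weight $\wt a+1+k-N$, we get
\[
s^{-N}Q(ys,s,t)=y^{\wt a}\sum_{k\geq0}(y-1)^k
f\big(X(a_{N-1-k}h,s)\,w(ys,s,t)\big)
\]
in $\C((s-1))[[y-1,t-1,z_2-1,\ldots,z_n-1]]$. Each vector $a_{N-1-k}h$ is even. By
\eqref{Z}, the exponents of $s-1$ on the right are at most $d$. Setting $y=t$ and
multiplying by $t^{-N}$ proves the claim.

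By symmetry $S$ is also polynomial in $t$, and hence so is $S(t,t)$. Moving the two
copies of $h$ next to $\1$ and using \eqref{contract}, we find
$Q(z_1,t,t)=(z_1-t)^{2N}g(t)^2\,t^2P(z_1)$. Therefore
\[
S(t,t)=(t-1)^{2N}g(t)^2\cdot t^2P(t^2).
\]
The factor $(t-1)^{2N}g(t)^2$ is a nonzero homogeneous polynomial in
$t-1,z_2-1,\ldots,z_n-1$. Comparing homogeneous components in these variables, we
see that any bound for the exponents of $t-1$ in $S(t,t)$ is also a bound for those
in $t^2P(t^2)$. Thus $t^2P(t^2)$ is polynomial in $t$, as required.
\end{proof}

We can now define the \emph{correlation function}
\[
F(a^1,\ldots,a^n)=\Delta^{-1}P\prod_{i=1}^nz_i^{-\wt a^i}
\ \in\ \C\big[z_i^{\pm1/2},\,(z_i-z_j)^{-1}\ \big|\ 1\le i,j\le n,\ i\neq j\big].
\]
It is independent of the $N_{ij}$, and we extend it multilinearly; for $n=0$ it is
$f(\1)$. Its expansion in $\C((z_1-1))\cdots((z_n-1))$ is
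\begin{equation}\label{atone}
f\big(Y(a^1,z_1-1)\cdots Y(a^n,z_n-1)\1\big).
\end{equation}

\begin{lemma}\label{props}
Let all entries of $F$ be homogeneous.

(1) $F$ is invariant under simultaneous permutations of the entries and their
variables, and an entry $\1$ may be deleted.

(2) Let $a,b$ be the entries in positions $i,i+1$, and let $N$ be a locality bound
for them. Then $(z_i-z_{i+1})^NF$ can be written without $z_i-z_{i+1}$ in the
denominator, and for $k\geq0$
\[
\frac1{k!}\,\partial_{z_i}^k\big((z_i-z_{i+1})^NF(\ldots,a,b,\ldots)\big)
\Big|_{z_i^{1/2}=z_{i+1}^{1/2}}=F(\ldots,a_{N-1-k}b,\ldots),
\]
where the new entry has the variable $z_{i+1}$.

(3) $F(a^1,\ldots,a^n)$ is homogeneous of degree $-\sum_i\wt a^i$. In particular,
$F(a)=f(a)z_1^{-\wt a}$.
\end{lemma}

\begin{proof}
Part (1) is clear from the definition of $P$. In (2) we take $N_{i,i+1}=N$, and by
(1) we may assume that $i=n-1$. After expansion in
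$\C((z_1-1))\cdots((z_{n-2}-1))[[z_{n-1}-1,z_n-1]]$, the identity is the product
formula for the last two operators in \eqref{atone}.

For (3), put $E=L(0)+L(-1)$. The coefficient of $z-1$ in $X(v,z)\1$ is $Ev$. So
$f(EV)=0$, by \eqref{Z} and $f(V^-)=0$. Since $E\1=0$ and
$[E,Y(a,z-1)]=(z\partial_z+\wt a)Y(a,z-1)$, the operator
$\sum_i(z_i\partial_{z_i}+\wt a^i)$ annihilates \eqref{atone}. For $n=1$ the value
at $z_1=1$ is $f(a)$.
\end{proof}

\section{The module attached to a Zhu functional}

In this section we expand the correlation functions at the origin and apply the
usual reconstruction of a module from its matrix coefficients
(cf.\ \cite{Z}, \cite{GG}).

\begin{proposition}\label{construct}
Let $f$ be a Zhu functional. There are a graded two-valued module
$W=\bigoplus_{d\in\hZ,\,d\geq-1}W(d)$, a vector $w_0\in W(0)$ generating $W$, and
$\Phi\in W^*$ with the following properties.

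(a) $\Phi(Y_W(a,z)w_0)=f(a)z^{-\wt a}$ for homogeneous $a\in V$.

(b) The kernel of $\Phi$ contains no nonzero submodule.

(c) The modes of even vectors which have negative degree annihilate $w_0$.
\end{proposition}

\begin{proof}
Let $\T$ be the free associative algebra on symbols $a[r]$, for $a\in V$ and
$r\in\hZ$, subject only to linearity in $a$. Grade it by
$\deg a[r]=\wt a-r-1$, and put $a(z)=\sum_ra[r]z^{-r-1}$. Define $\Phi\in\T^*$ by
\[
\Phi\big(a^1(z_1)\cdots a^n(z_n)\big)=\iota F(a^1,\ldots,a^n)\qquad(n\geq0),
\]
where $\iota$ expands each $(z_i-z_j)^{-1}$, $i<j$, in nonnegative integral powers
of $z_j$. The set $I=\{x\in\T\mid\Phi(\T x)=0\}$ is a left ideal. It is graded,
since by Lemma \ref{props}\,(3) $\Phi$ vanishes in all nonzero degrees. Let
$W=\T/I$ and $w_0=1+I$, and let $a_r$ be left multiplication by $a[r]$. Then $\Phi$
descends to $W$, and (a) and (b) hold. We check the four conditions of Definition
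\ref{def}.

An element $x\in\T$ acts on $W$ as zero if $\Phi(\T x\T)=0$. So condition (2)
follows from Lemma \ref{props}\,(1) and Proposition \ref{key}, by which the variable
of an even entry has only integral exponents. Condition (3) follows from the
symmetry of $F$: as $(z_i-z_{i+1})^NF$ has no factor $z_i-z_{i+1}$ in its
denominator, its expansion does not depend on the order of $z_i$ and $z_{i+1}$.

By Proposition \ref{key}, the exponents of the last variable $z_n$ in $\iota F$ are
at least $-\wt a^n-1$, and at least $-\wt a^n$ if $a^n$ is even. This proves (c),
and also
\begin{equation}\label{low}
a_rw_0=0\quad\text{whenever }\wt a-r-1<-1.
\end{equation}
Suppose that a vector $w$ satisfies condition (1) for all $a$. By (3), the
exponents of both variables in $G=(z_1-z_2)^NY_W(a,z_1)Y_W(b,z_2)w$ are bounded
below. Multiplying $G$ by $\iota(z_1-z_2)^{-N}$, we see that each $b_qw$ satisfies
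(1) as well. Since $w_0$ satisfies (1) by \eqref{low}, so does every vector of $W$.

It suffices to check condition (4) for $w=xw_0$ after applying the functionals
$\Phi(x'\,\cdot\,)$, where $x$ and $x'$ are monomials in $\T$, because these
functionals separate the points of $W$. On functions without $z_i-z_{i+1}$ in the
denominator, $\iota$ commutes with $\partial_{z_i}$ and with the substitution
$z_i^{1/2}=z_{i+1}^{1/2}$. So the required identity is obtained by applying $\iota$
to Lemma \ref{props}\,(2) and taking a coefficient in the remaining variables.

Thus $W$ is a graded two-valued module. By Lemma \ref{span} it is spanned by the
vectors $a_rw_0$, and \eqref{low} gives $W(d)=0$ for $d<-1$.
\end{proof}

\section{Classification}

We first prove an embedding theorem for general $V$, and then specialize to $V_L$.

\begin{theorem}\label{embed}
Let $V$ be a vertex operator algebra with an involution $\theta$ and a vector $h$
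satisfying \eqref{H}. Every irreducible admissible $V^+$-module $M$ is isomorphic
to a $V^+$-submodule of an irreducible admissible $V$-module or of an irreducible
admissible $\theta$-twisted $V$-module.
\end{theorem}

\begin{proof}
Shift the grading so that $M(0)\neq0$, and choose $m$ and $\xi$ as in Lemma
\ref{top} with $\xi(m)=1$. Let $f$ be the resulting Zhu functional, and let
$W,w_0,\Phi$ be given by Proposition \ref{construct}. Note that $w_0\neq0$, since
$\Phi(w_0)=f(\1)=1$.

Let $\Gamma$ be the $V^+$-submodule of $M\oplus W$ generated by $(m,w_0)$. By Lemma
\ref{span} it is spanned by the pairs $(u_nm,u_nw_0)$ with $u$ even. Hence (a) gives
\[
\xi(m')=\Phi(w)\qquad\text{for all }(m',w)\in\Gamma.
\]
Suppose that $(0,w)\in\Gamma$. If $u$ is even, then $(0,u_nw)\in\Gamma$, so
$\Phi(u_nw)=0$. If $a$ is odd, then by Lemma \ref{span} $a_rw$ is a linear
combination of vectors $b_qw_0$ with $b$ odd, so $\Phi(a_rw)=0$ by (a). Thus $\Phi$
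vanishes on the submodule generated by $w$, and $w=0$ by (b). Since $m$ generates
$M$, it follows that $\Gamma$ is the graph of a $V^+$-homomorphism $M\to W$ sending
$m$ to $w_0$.

By Zorn's lemma the cyclic module $W$ has a maximal proper graded submodule. Let
$\overline W$ be the quotient. By Lemma \ref{split}, $\overline W$ is either
untwisted or $\theta$-twisted. In the first case its degrees are integers, because
it is generated in degree $0$. So in both cases $\overline W$ is an irreducible
admissible module once its degrees are raised by $1$. The map $M\to\overline W$ sends
$m$ to a generator of $\overline W$. It is therefore nonzero, and hence injective.
\end{proof}

We now obtain the theorem of Abe and Dong.

\begin{theorem}\label{main}
Let $L$ be a positive definite even lattice. Up to isomorphism, the irreducible
admissible $V_L^+$-modules are
\[
V_{\lambda+L}\ \ (\lambda\in L^\circ,\ 2\lambda\notin L),\qquad
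V_{\lambda+L}^{\pm}\ \ (\lambda\in L^\circ,\ 2\lambda\in L),\qquad
V_L^{T_\chi,\pm},
\]
where $\chi$ runs over the central characters of $\hat L/K$ with $\chi(\kappa)=-1$.
The modules $V_L^\pm$ occur for $\lambda=0$.
\end{theorem}

\begin{proof}
These modules are irreducible by Proposition \ref{known}. By Theorems \ref{embed}
and \ref{dong}, an irreducible admissible $V_L^+$-module $M$ embeds in some
$V_{\lambda+L}$ or $V_L^{T_\chi}$. Each of these is a direct sum of one or two
modules from the list. The projection of $M$ to one of the summands is nonzero, and
so it is an isomorphism.
\end{proof}

\begin{remark}
Theorem \ref{embed} also applies to $V=M(1)$, whose irreducible admissible
untwisted and $\theta$-twisted modules are the Fock spaces $M(1,\lambda)$ and
$M(1)(\theta)$. With the argument of Proposition \ref{known}, this recovers in every
rank the classification of irreducible $M(1)^+$-modules in \cite{DN1} and
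\cite{DN3}, which is an input to the proof in \cite{AD}.
\end{remark}

\begin{remark}
The semisimplicity of $A(V_L^+)$ was left open in \cite{AD}. It is now known, since
$V_L^+$ is rational \cite{DJL}. It also follows from Proposition \ref{construct} and
the complete reducibility of admissible untwisted and $\theta$-twisted $V_L$-modules
(see \cite{DLM1}, \cite{D2}). Indeed, any $f\in A(V_L^+)^*$, extended by zero on
$V_L^-$, is a Zhu functional by \cite[Lemma 2.1.2]{Z}. By Lemma \ref{split} its module
$W$ is a direct sum of modules listed in Theorem \ref{main}. By (c) and Lemma
\ref{span}, the components of $w_0$ lie in their top levels. If the zero mode $o(u)$
of $u\in V_L^+$ vanishes on the top levels of all the listed modules, then
$f(u)=\Phi(o(u)w_0)=0$ for every $f$. So the sum of these top levels is a faithful,
finite dimensional, semisimple $A(V_L^+)$-module, and $A(V_L^+)$ is semisimple.
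\end{remark}

\begin{thebibliography}{DLM2}

\bibitem[ABD]{ABD}
T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness,
\emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 3391--3402.

\bibitem[AD]{AD}
T. Abe and C. Dong, Classification of irreducible modules for the vertex operator
algebra $V_L^+$: general case, \emph{J. Algebra} \textbf{273} (2004), 657--685.

\bibitem[Ba]{Ba}
B. Bakalov, Twisted logarithmic modules of vertex algebras,
\emph{Comm. Math. Phys.} \textbf{345} (2016), 355--383.

\bibitem[B]{B}
R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster,
\emph{Proc. Natl. Acad. Sci. USA} \textbf{83} (1986), 3068--3071.

\bibitem[CM]{CM}
S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras,
arXiv:1603.05645.

\bibitem[D1]{D1}
C. Dong, Vertex algebras associated with even lattices,
\emph{J. Algebra} \textbf{161} (1993), 245--265.

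\bibitem[D2]{D2}
C. Dong, Twisted modules for vertex algebras associated with even lattices,
\emph{J. Algebra} \textbf{165} (1994), 91--112.

\bibitem[DJL]{DJL}
C. Dong, C. Jiang and X. Lin, Rationality of vertex operator algebra $V_L^+$: higher
rank, \emph{Proc. London Math. Soc.} \textbf{104} (2012), 799--826.

\bibitem[DLM1]{DLM1}
C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras,
\emph{Adv. Math.} \textbf{132} (1997), 148--166.

\bibitem[DLM2]{DLM2}
C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras,
\emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[DLi]{DLi}
C. Dong and Z. Lin, Induced modules for vertex operator algebras,
\emph{Comm. Math. Phys.} \textbf{179} (1996), 157--183.

\bibitem[DM]{DM}
C. Dong and G. Mason, On quantum Galois theory,
\emph{Duke Math. J.} \textbf{86} (1997), 305--321.

\bibitem[DN1]{DN1}
C. Dong and K. Nagatomo, Classification of irreducible modules for the vertex
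operator algebra $M(1)^+$, \emph{J. Algebra} \textbf{216} (1999), 384--404.

\bibitem[DN2]{DN2}
C. Dong and K. Nagatomo, Representations of vertex operator algebra $V_L^+$ for rank
one lattice $L$, \emph{Comm. Math. Phys.} \textbf{202} (1999), 169--195.

\bibitem[DN3]{DN3}
C. Dong and K. Nagatomo, Classification of irreducible modules for the vertex
operator algebra $M(1)^+$, II: higher rank,
\emph{J. Algebra} \textbf{240} (2001), 289--325.

\bibitem[DRX]{DRX}
C. Dong, L. Ren and F. Xu, On orbifold theory,
\emph{Adv. Math.} \textbf{321} (2017), 1--30.

\bibitem[FLM]{FLM}
I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the
Monster}, Academic Press, 1988.

\bibitem[GG]{GG}
M. R. Gaberdiel and P. Goddard, Axiomatic conformal field theory,
\emph{Comm. Math. Phys.} \textbf{209} (2000), 549--594.

\bibitem[LL]{LL}
J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their
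Representations}, Birkh\"auser, 2004.

\bibitem[Mc]{Mc}
R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field
theory, arXiv:1910.13226.

\bibitem[Mi]{Mi}
M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
\emph{Comm. Math. Phys.} \textbf{335} (2015), 1279--1286.

\bibitem[Mo]{Mo}
P. S. Montague, On representations of conformal field theories and the construction
of orbifolds, arXiv:hep-th/9507083.

\bibitem[R]{R}
A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[T1]{T1}
K. Tanabe, A generalization of twisted modules over vertex algebras, arXiv:1203.4024.

\bibitem[T2]{T2}
K. Tanabe, The irreducible weak modules for the fixed point subalgebra of the vertex
algebra associated to a non-degenerate even lattice by an automorphism of order $2$,
arXiv:1910.07126.

\bibitem[Z]{Z}
Y. Zhu, Modular invariance of characters of vertex operator algebras,
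\emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
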